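\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\SQ{{\mathcal R}}
\def\L{{\mathrm L}}
\def\R{{\mathrm R}}
\def\PP{{\mathbf P}}
\def\uMob{{\widetilde{\mathrm{M\ddot ob}}}}
\def\Ah{\widehat{\A}}
\def\Uh{\widehat{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{M\"obius completion of scale covariant Haag-Kastler nets\\
and a criterion for conformal covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an additive, dilation covariant Haag-Kastler net in two dimensions, with the
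Bisognano-Wichmann property for wedges and for the future lightcone, is contained in a canonical
M\"obius covariant net on the same Hilbert space. This removes the modular covariance and strong
additivity hypotheses from a theorem of Morinelli and Tanimoto; in exchange, the double cone
algebras may have to be enlarged. Without additivity, the inclusion holds after doubling the
double cones, and the factor $2$ is optimal. In every dimension we show that such an additive net
is itself conformally covariant if and only if one specific inclusion is half-sided modular.
We give examples showing that the enlargement cannot be avoided, and that in $3+1$ dimensions a
conformal extension need not exist.
\end{abstract}

\section{Introduction}
It is an old question whether a scale invariant relativistic quantum field theory is conformally
invariant \cite{Nak15}. The classical positive answer in two dimensions \cite{Zam86,Pol88} starts
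from a stress-energy tensor and a dilation current. So does a recent one in four dimensions
\cite{OAI26} (see \cite{Nak26} for an account), which yields local Ward identities and leaves
aside the action of the conformal group on the net of bounded observables.

Modular theory gives an approach that needs no fields. On the line, Guido, Longo and Wiesbrock
showed that the Bisognano-Wichmann property alone promotes translation-dilation covariance to
M\"obius covariance \cite{GLW98}. Morinelli and Tanimoto \cite{MT} obtained M\"obius covariance
of a dilation covariant net in $1+1$ dimensions from the Bisognano-Wichmann property for wedges
and for the future lightcone, together with one more hypothesis. This is either that the modular
group of a half-band acts geometrically on a double cone algebra, or a form of strong additivity.
They asked whether the last hypothesis can be dropped or weakened, and whether there is a similar
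result in $3+1$ dimensions \cite[Section 5.3]{MT}. According to the recent discussion by Casini
and Saba \cite{CS26}, the modular argument has so far been completed only in two dimensions.

Here we answer both questions. Let $\A$ satisfy the assumptions of \cite{MT} except the last one.
\begin{itemize}
\item In two dimensions $\A$ determines a M\"obius covariant net $\Ah$, with the same algebras
for wedges and for the future lightcone, such that $\A(O)\subset\Ah(2O)$ for all double cones.
The net $\A$ has a M\"obius covariant extension if and only if the vacuum is separating for the
algebra of the past lightcone, and then $\Ah$ is the largest one. This is always the case if
$\A$ is additive (Theorem \ref{th:main}).
\item In any dimension $d\ge2$, the net $\A$ is itself conformally covariant if and only if the
vacuum is separating for the past lightcone and a double cone algebra is half-sided modular in
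the algebra of a lightcone cut by a null plane. For additive nets the first condition is
automatic (Theorem \ref{th:crit}).
\end{itemize}
We also show that these statements are sharp. An additive two-dimensional net can be strictly
smaller than $\Ah$ and fail to be M\"obius covariant. A non-additive one may have no M\"obius
covariant extension, and the factor $2$ cannot be lowered. In $3+1$ dimensions there is an
additive net with no conformally covariant extension on its Hilbert space.

Our starting point is the action of one chiral M\"obius group on half-band algebras, found in
\cite[Lemma 3.1]{MT}. We apply it to the largest possible half-band algebras, in analogy with the
dual nets of \cite{GLW98}, and intersect them with their images under the modular conjugation of
a wedge. In higher dimensions we first restrict the net to a timelike plane. Null rotations then
carry the resulting symmetry off the plane, and a scaling argument shows that the symmetries
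obtained from different planes fit together. The reconstruction of symmetry groups from algebras
in modular position goes back to Wiesbrock \cite{Wie93,KW01}.

Section \ref{sec:prel} fixes the geometry and the axioms. The two-dimensional theorem is proved in
Section \ref{sec:mob} and the criterion in Section \ref{sec:conf}. Section \ref{sec:ex} contains
the counterexamples, and Section \ref{sec:com} some comments and remaining questions. Two
appendices provide a lemma on gluing group representations and a result on intersections of
translated algebras.

\section{Preliminaries}\label{sec:prel}
Representations are unitary and strongly continuous. For a unitary or antiunitary operator $X$ and
an algebra $\M$ we write $X\cdot\M=X\M X^*$.

\subsection{The M\"obius group}
Let $\uMob$ be the universal covering of $\mathrm{PSL}(2,\RR)$. It acts on the universal covering
of the circle $\RR\cup\{\infty\}$, one sheet of which we identify with $\RR$. We use the
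one-parameter subgroups
\[
 \tau_a v=v+a,\qquad \delta_t v=e^tv,\qquad \kappa_s v=\frac{v}{1+sv},
\]
and $\bar\kappa_s$, the conjugate of $\kappa_s$ by $v\mapsto1-v$. The first two generate the
affine group $\PP$. An interval of the covering is {\bf proper} if it has the form $g\RR_+$.
Bounded intervals and half-lines of $\RR$ are proper. The stabilizer of $\RR_+$ is $\{\delta_t\}$,
and we put $\Lambda_{g\RR_+}(t)=g\delta_{-t}g^{-1}$. We have
$\kappa_1\RR_+=\bar\kappa_1(-\infty,1)=(0,1)$ and
\begin{equation}\label{eq:axb}
 \Lambda_{\RR_+}(t)\kappa_s\Lambda_{\RR_+}(-t)=\kappa_{e^ts},\qquad
 \Lambda_{(-\infty,1)}(t)\bar\kappa_s\Lambda_{(-\infty,1)}(-t)=\bar\kappa_{e^{-t}s}.
\end{equation}
Let $\rho$ be the rotation by $-\pi$, so that $\rho\RR_+=\RR_-$ and
$\rho\tau_s\rho^{-1}=\kappa_{-s}$. Conjugation by $v\mapsto-v$ is denoted by $g\mapsto g^j$.
It inverts $\tau_a$, $\kappa_s$ and $\rho$, and fixes $\delta_t$.

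\subsection{Minkowski space and the conformal group}
We write points of $d$-dimensional Minkowski space as $y=(u,v,x)$ with $x\in\RR^{d-2}$ and
$y^2=uv-|x|^2$. We need the following regions.
\begin{itemize}
\item Lightcones: $V_+=\{y^2>0,\ u>0\}$ and $V_-=-V_+$.
\item Wedges: $W_\L=\{u>0,\ v<0\}$ and $W_\R=-W_\L$.
\item Half-bands: $B_\L=\{y\in V_+:v<1\}$ and $B_\R=\{y\in V_+:u<1\}$.
\item Double cones: $O=(V_++a)\cap(V_-+b)$, with tips $a$ and $b\in V_++a$. The one with tips
$0$ and $(1,1,0)$ is $D_0$. For $\lambda>0$ we set $\lambda O=a+\lambda(O-a)$.
\end{itemize}
For $d=2$ all these regions are products of intervals, and $D_0=(0,1)\times(0,1)$.

Let $G$ be the simply connected group with Lie algebra $\mathfrak{so}(2,d)$. It acts locally on
Minkowski space and is generated by Poincar\'e transformations, dilations and the special
conformal transformations
\[
 \sigma_b(y)=\frac{y+y^2b}{1+2b\cdot y+b^2y^2},\qquad \sigma_b\sigma_{b'}=\sigma_{b+b'}.
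\]
A matrix $\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)\in\mathrm{SL}(2,\RR)$ acts
conformally by
\[
 (u,v,x)\longmapsto\Big(u-\frac{c|x|^2}{cv+e},\ \frac{av+b}{cv+e},\ \frac{x}{cv+e}\Big).
\]
This defines a homomorphism $g\mapsto1\times g$ from $\uMob$ to $G$, with
$1\times\kappa_s=\sigma_{(s,0,0)}$. Exchanging $u$ and $v$ gives a commuting homomorphism
$g\mapsto g\times1$. The group $\PP\times\PP$ acts by Poincar\'e transformations and dilations.
For $d=2$ we have $G=\uMob\times\uMob$.

\subsection{Modular theory}
Modular objects always refer to a fixed vector $\Omega$. A unitary which preserves $\M$ and
$\Omega$ commutes with $\Delta_\M$ and $J_\M$. We shall use three standard theorems.

\begin{theorem}[Takesaki \cite{Tak03}]\label{th:tak}
Let $\N\subset\M$, with $\Omega$ cyclic for $\N$ and separating for $\M$. If one of the two
algebras is invariant under the modular group of the other, then $\N=\M$.
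\end{theorem}
The case where $\M$ is invariant under $\Delta_\N^{it}$ reduces to the usual one by taking
commutants.

\begin{theorem}[Borchers \cite{Bor92}]\label{th:bor}
Let $\Omega$ be cyclic and separating for $\M$. Suppose that $T(s)=e^{isK}$ fixes $\Omega$, that
$\pm K\ge0$, and that $T(s)\cdot\M\subset\M$ for $s\ge0$. Then
$\Delta_\M^{it}T(s)\Delta_\M^{-it}=T(e^{\mp2\pi t}s)$ and $J_\M T(s)J_\M=T(-s)$.
\end{theorem}

Let $\Omega$ be cyclic and separating for both $\N\subset\M$. We call the inclusion
{\bf half-sided modular of sign $\epsilon=\pm$} if $\Delta_\M^{it}\cdot\N\subset\N$ for
$\epsilon t\ge0$.

\begin{theorem}[Wiesbrock, Araki-Zsid\'o \cite{Wie93,AZ05}]\label{th:wie}
For such an inclusion there is a one-parameter group $T(s)=e^{-i\epsilon sK}$, $K\ge0$, fixing
$\Omega$, such that $T(s)\cdot\M\subset\M$ for $s\geq0$ and
\[
 \N=T(1)\cdot\M,\qquad \Delta_\M^{it}T(s)\Delta_\M^{-it}=T(e^{2\pi\epsilon t}s).
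\]
\end{theorem}
We call $T$ the {\bf half-sided translation} of the inclusion. The displayed relations give
\begin{equation}\label{eq:T}
 T(1-e^{2\pi\epsilon t})=\Delta_\N^{it}\Delta_\M^{-it}.
\end{equation}
Thus they determine $T$, and $T$ commutes with every unitary preserving $\N$, $\M$ and $\Omega$.

\subsection{Haag-Kastler nets}
A net $\A$ assigns to each double cone a von Neumann algebra on a fixed Hilbert space. For other
regions $X$, the algebra $\A(X)$ is generated by the $\A(O)$ with $O\subset X$, and $\Delta_X$ is
its modular operator. We number the axioms as in \cite{MT}.
\begin{enumerate}[(HK1)]
\item $\A(O_1)\subset\A(O_2)$ if $O_1\subset O_2$.
\item Algebras of spacelike separated double cones commute.
\item There is a representation $U$ of the proper orthochronous Poincar\'e group with
$U(g)\cdot\A(O)=\A(gO)$.
\item The translations have spectrum in $\overline{V_+}$.
\item There is a $U$-invariant unit vector $\Omega$ which is cyclic for every $\A(O)$.
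\item $\Delta_{W_\L}^{it}=U(\delta_{-2\pi t}\times\delta_{2\pi t})$.
\item $U$ extends to the dilations, still acting covariantly and fixing $\Omega$.
\item $\Omega$ is separating for $\A(V_+)$.
\item $\Delta_{V_+}^{it}=U(\delta_{-2\pi t}\times\delta_{-2\pi t})$.
\end{enumerate}
Uniqueness of the vacuum, which is also assumed in \cite{MT}, will play no role. The net is
{\bf additive} if $\A(O)=\bigvee_i\A(O_i)$ whenever $O$ is the union of double cones $O_i$. We
assume this only where it is stated.

We write $J$ for the modular conjugation of $\A(W_\L)$. By (HK6), locality and Theorem
\ref{th:tak}, $\A(W_\R)=\A(W_\L)'=J\cdot\A(W_\L)$. Under (HK7), Theorem \ref{th:bor} and the
invariance of $\A(W_\L)$ under $\delta_s\times\delta_t$ give
\begin{equation}\label{eq:J}
 JU(p\times q)J=U(p^j\times q^j),\qquad p,q\in\PP.
\end{equation}
Dilation covariance and strong continuity also give {\bf inner continuity}: $\A(X)$ is generated
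by the $\A(O)$ with $\overline O\subset X$.

A net satisfying (HK1)--(HK5) and (HK7) is {\bf conformally covariant} if $U$ extends to a
representation of $G$, fixing $\Omega$, such that for every double cone $O$ one has
$U(g)\cdot\A(O)=\A(gO)$ for all $g$ near the unit. For $d=2$ we say {\bf M\"obius covariant}.
This is the local form of the notion; for the passage to the Einstein cylinder see
\cite[Section 1]{BGL93} and \cite[Appendix A]{MT}. An {\bf extension} of $\A$ is a net $\C$ with
the same Hilbert space, $U$ and $\Omega$, which satisfies (HK1)--(HK5), (HK7) and
$\A(O)\subset\C(O)$ for all $O$.

\begin{lemma}\label{lm:basic}
Let $\C$ be conformally covariant.
\begin{enumerate}[(a)]
\item Let $X$ be $V_\pm$ or a double cone, and let $(g_t)_{0\le t\le1}$ be a path in $G$ from the
unit, with no $g_t$ singular on $X$. Then $U(g_1)\cdot\C(X)=\C(g_1X)$.
\item $\Omega$ is separating for $\C(V_+)$ and $\C(V_-)$.
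\item If $\C$ extends a net $\A$ satisfying (HK1)--(HK9), the two nets have the same algebras for
$V_+$, $W_\L$ and $W_\R$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\overline O\subset X$, the algebra $U(g_t)^*\cdot\C(g_tO)$ is locally constant in $t$. Now (a)
follows from inner continuity. For $b\in V_+$ the path $\sigma_{\pm tb}$ takes $V_\pm$ onto a
double cone, which gives (b). In (c) the algebra of $\C$ is invariant under the modular group of
the algebra of $\A$, so Theorem \ref{th:tak} applies.
\end{proof}

\section{Proof of M\"obius covariance}\label{sec:mob}
In this section $d=2$ and, up to Corollary \ref{cr:nodil}, $\A$ satisfies (HK1)--(HK9). We put
$\M=\A(V_+)$ and introduce the maximal half-band algebras
\[
 \B_\L=\M\cap\A(W_\L+(0,1)),\qquad \B_\R=\M\cap\A(W_\R+(1,0)).
\]
For $\B=\A(B_\L)$, part (a) of the next lemma is in \cite[Lemma 3.1]{MT}. We give a proof that
covers both cases.

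\begin{lemma}\label{lm:chiral}
Let $\B$ be either $\A(B_\L)$ or $\B_\L$. There is a representation $R$ of $\uMob$, fixing
$\Omega$, with the following properties.
\begin{enumerate}[(a)]
\item $R(p)=U(1\times p)$ for $p\in\PP$, $R$ commutes with $U(\PP\times1)$, and
\[
 \Delta_\B^{it}=U(\delta_{-2\pi t}\times1)\,R(\Lambda_{(0,1)}(2\pi t)).
\]
\item The algebras $\F(g\RR_+)=R(g)\cdot\M$ form an isotonous family on the proper intervals, with
$\F((0,1))=\B$ and $\F(\RR_-)=\A(W_\L)$.
\item $JR(g)J=R(g^j)$ for all $g\in\uMob$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $\N=\A(W_\L+(0,1))$. By (HK9) and (HK6), the inclusions $\B\subset\M$ and $\B\subset\N$
are half-sided modular of signs $+$ and $-$. Let $T$ and $\bar T$ be their half-sided
translations. The unitaries $U(\delta_t\times1)$ preserve $\B$, $\M$ and $\N$, so they commute
with $T$, $\bar T$ and $\Delta_\B$. Hence $\Theta(t)=\Delta_\B^{it}U(\delta_{2\pi t}\times1)$ is a
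one-parameter group.

Compare Theorem \ref{th:wie} with \eqref{eq:axb}. It shows that $U(1\times\Lambda_{\RR_+}(t))$ and
$T(s)$ represent the group generated by $\Lambda_{\RR_+}$ and $\kappa$. In this representation
$\Lambda_{(0,1)}(2\pi t)=\kappa_1\Lambda_{\RR_+}(2\pi t)\kappa_{-1}$ is sent to
\[
 T(1)\Delta_\M^{it}T(-1)\,U(\delta_{2\pi t}\times1)=\Theta(t).
\]
Likewise, $U(1\times\Lambda_{(-\infty,1)}(t))$ and $\bar T(s)$ represent the group generated by
$\Lambda_{(-\infty,1)}$ and $\bar\kappa$, and again $\Lambda_{(0,1)}(2\pi t)$ is sent to
$\Theta(t)$. The subgroups $\Lambda_{\RR_+}$ and $\Lambda_{(-\infty,1)}$ generate $\PP$. Lemma
\ref{lm:glue}, with $L=\PP$ and $N=\Lambda_{(0,1)}$, therefore gives a representation $R$ of
$\uMob$ which extends $U(1\times\cdot\,)$ and satisfies $R(\Lambda_{(0,1)}(2\pi t))=\Theta(t)$.
It also satisfies $R(\kappa_s)=T(s)$ and $R(\bar\kappa_s)=\bar T(s)$.

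For $a\ge0$, $U(\tau_a\times1)$ maps $\B$ into itself. By Theorem \ref{th:bor}, $\Theta(t)$
commutes with $U(\tau_a\times1)$. Thus $R$ commutes with $U(\PP\times1)$.

(b) The family is well defined because $R(\delta_t)$ preserves $\M$. We have
$\F((0,1))=T(1)\cdot\M=\B$ and $\F((-\infty,1))=\bar T(-1)\cdot\B=\N$, whence
$\F(\RR_-)=\A(W_\L)$. It suffices to check isotony for intervals with a common endpoint. Such an
inclusion is conjugate to $\tau_s\RR_+\subset\RR_+$ or to $\kappa_s\RR_+\subset\RR_+$ with
$s\geq0$, and in these cases it is clear.

(c) For $g\in\PP$ this is \eqref{eq:J}. By (b), $T(s)$ maps $\A(W_\L)$ into itself for $s\le0$, so
Theorem \ref{th:bor} gives the claim for $g=\kappa_s$. These elements generate $\uMob$.
\end{proof}

\begin{proposition}\label{pr:hsm}
Suppose that $\Omega$ is separating for $\A(V_-)$, with
$\Delta_{V_-}^{it}=U(\delta_{2\pi t}\times\delta_{2\pi t})$, and that $\A(D_0)\subset\A(B_\L)$ is
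half-sided modular of sign $+$. Then $U$ extends to $G$, and $\A(O)=U(g)\cdot\M$ whenever $O=gV_+$
is a double cone. In particular, $\A$ is M\"obius covariant.
\end{proposition}
\begin{proof}
Lemma \ref{lm:chiral}, with $\B=\A(B_\L)$, extends $U$ to $L=\PP\times\uMob$. For $X=I\times I'$
put $\Lambda_X=\Lambda_I\times\Lambda_{I'}$. For the three regions
\[
 X_1=V_+,\qquad X_2=V_-+(1,1),\qquad X_3=B_\L,
\]
the group $\Lambda_{X_i}$ lies in $L$, and $U(\Lambda_{X_i}(2\pi t))=\Delta_{X_i}^{it}$. The
generating vector fields are
\[
 Y_1=-u\partial_u-v\partial_v,\qquad Y_2=(u-1)\partial_u+(v-1)\partial_v,\qquad
 Y_3=-u\partial_u-v(1-v)\partial_v .
\]
They generate the Lie algebra of $L$. Indeed, $Y_1+Y_2=-\partial_u-\partial_v$ and
$Y_3-Y_1=v^2\partial_v$. The bracket of these two gives $v\partial_v$, hence $u\partial_u$, and
one more bracket gives $\partial_u$. The generator of $N=\Lambda_{D_0}$ spans a complement of this
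Lie algebra. We represent $N$ by $\Lambda_{D_0}(2\pi t)\mapsto\Delta_{D_0}^{it}$.

The inclusions $\A(D_0)\subset\A(X_i)$ are half-sided modular, of signs $\epsilon_i=+,-,+$. Put
\[
 k_1(s)=\kappa_s\times\kappa_s,\qquad k_2(s)=\bar\kappa_s\times\bar\kappa_s,\qquad
 k_3(s)=\kappa_s\times1 .
\]
Then $D_0=k_i(1)X_i$, and $\Lambda_{X_i}(t)k_i(s)\Lambda_{X_i}(-t)=k_i(e^{\epsilon_it}s)$ by
\eqref{eq:axb}. By Theorem \ref{th:wie}, the two-dimensional group generated by $\Lambda_{X_i}$
and $k_i$ has a representation which sends $k_i$ to the half-sided translation. It sends
$\Lambda_{X_i}(2\pi t)$ to $\Delta_{X_i}^{it}$ and $\Lambda_{D_0}(2\pi t)$ to $\Delta_{D_0}^{it}$.
Lemma \ref{lm:glue} now extends $U$ to $G$.

In this extension $U(k_1(s))$ is the half-sided translation of $\A(D_0)\subset\M$, so
$\A(D_0)=U(k_1(1))\cdot\M$. The stabilizer $\{\delta_s\times\delta_t\}$ of $V_+$ preserves $\M$.
Hence $gV_+\mapsto U(g)\cdot\M$ is a well defined $G$-covariant family. It agrees with $\A$ on
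$D_0$, and therefore, by $\PP\times\PP$-covariance, on all double cones.
\end{proof}

For $O=(a,b)\times(c,e)$ we define
\begin{align}
 \A^\sharp(O)&=\A(V_++(a,c))\cap\A(W_\L+(a,e))\cap\A(W_\R+(b,c)),\label{eq:sharp}\\
 \Ah(O)&=\A^\sharp(O)\cap J\cdot\A(V_+-(b,e)).\label{eq:hat}
\end{align}
The net $\A^\sharp$ contains $\A$ and has the same algebras for wedges and for $V_+$, so it
satisfies (HK1)--(HK9). For $\Ah$ even the cyclicity of $\Omega$ needs a proof, because nothing
is known yet about the relation between $J\cdot\M$ and $\A(V_-)$.

\begin{theorem}\label{th:main}
Let $\A$ be a two-dimensional net satisfying (HK1)--(HK9).
\begin{enumerate}[(1)]
\item $\Ah$ is a M\"obius covariant net, for a representation $\Uh$ of $G$ which extends $U$. It
has the same algebras as $\A$ for wedges and for $V_+$.
\item $\A(O)\subset\Ah(2O)$ for every double cone $O$.
\item The following are equivalent:
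\begin{enumerate}[(i)]
\item $\A$ has a M\"obius covariant extension;
\item $\Omega$ is separating for $\A(V_-)$;
\item $\A(O)\subset\Ah(O)$ for every $O$.
\end{enumerate}
In this case $\A(V_-)=J\cdot\A(V_+)$, and $\Ah$ contains every M\"obius covariant extension.
\item If $\A$ is additive, the conditions in (3) hold.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Apply Lemma \ref{lm:chiral} with $\B=\B_\L$, and put $\F^-(I)=J\cdot\F(-I)$. By part (c) of the
lemma, $\F^-$ is also $R$-covariant. By $\PP$-covariance,
$\F((c,e))=\A(V_++(0,c))\cap\A(W_\L+(0,e))$. Together with \eqref{eq:J}, this turns
\eqref{eq:hat} into
\[
 \Ah((a,b)\times I)=\big(U(\tau_a\times1)\cdot\F(I)\big)\cap\big(U(\tau_b\times1)\cdot\F^-(I)\big).
\]
Since $R$ commutes with $U(\PP\times1)$, we get
\begin{equation}\label{eq:Rcov}
 R(g)\cdot\Ah((a,b)\times I)=\Ah((a,b)\times gI)
\end{equation}
whenever $I$ and $gI$ are bounded intervals in $\RR$.

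To see that $\Omega$ is cyclic, let $O=(a,b)\times(0,1)$. The algebra $\A(O)$ is contained in
$U(\tau_a\times1)\cdot\F(\RR_+)$ and in $\A(W_\R+(b,0))=U(\tau_b\times1)\cdot\F^-(\RR_+)$. Choose
$g$ with $g\RR_+=I$. Then
\[
 R(g)\cdot\A(O)\subset\Ah((a,b)\times I),
\]
and $\Omega$ is cyclic for the left-hand side.

Isotony, locality and $\PP\times\PP$-covariance of $\Ah$ are clear from \eqref{eq:hat}. The
algebras $\Ah(W_\L)$, $\Ah(W_\R)$, $\Ah(V_+)$ and $\Ah(V_-)$ are contained in $\A(W_\L)$,
$\A(W_\R)$, $\M$ and $J\cdot\M$ respectively. The modular group of $J\cdot\M$ is
$U(\delta_{2\pi t}\times\delta_{2\pi t})$, by \eqref{eq:J}. Theorem \ref{th:tak} shows that all
four inclusions are equalities. Thus $\Ah$ satisfies (HK1)--(HK9) and the first hypothesis of
Proposition \ref{pr:hsm}.

By \eqref{eq:Rcov}, $\B_\L=R(\kappa_1)\cdot\Ah(V_+)\subset\Ah(B_\L)\subset\B_\L$. Hence
$\Ah(B_\L)=\B_\L$, and Lemma \ref{lm:chiral}(a) gives
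\[
 \Delta_{\B_\L}^{it}\cdot\Ah(D_0)=\Ah\big((0,e^{-2\pi t})\times(0,1)\big).
\]
For $t\geq0$ this is contained in $\Ah(D_0)$. Proposition \ref{pr:hsm} applies to $\Ah$ and proves
(1).

(2) The hypotheses and the definition of $\Ah$ are symmetric in $u$ and $v$, so we also have
$\Ah(B_\R)=\B_\R$. Put $T_1(s)=\Uh(\kappa_s\times1)$ and $T_2(s)=\Uh(1\times\kappa_s)$. These
groups commute. Their generators are negative, because $\kappa_s=\rho\tau_{-s}\rho^{-1}$. By Lemma
\ref{lm:basic}(a), they map $\M$ into itself for $s\geq0$, with $T_1(1)\cdot\M=\B_\R$ and
$T_2(1)\cdot\M=\B_\L$. Lemma \ref{lm:half} now gives
\begin{equation}\label{eq:two}
 \A(D_0)\subset\A^\sharp(D_0)=(T_1(1)\cdot\M)\cap(T_2(1)\cdot\M)
 \subset T_1(\tfrac12)T_2(\tfrac12)\cdot\M=\Ah(2D_0).
\end{equation}
The general case follows by covariance.

(3) The implication (iii)$\Rightarrow$(i) follows from (1), and (i)$\Rightarrow$(ii) from Lemma
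\ref{lm:basic}(b). Assume (ii). By (2), the algebra generated by the $\A(O)$ with $2O\subset V_-$
is contained in $\Ah(V_-)=J\cdot\M$. It is dilation invariant, so it equals $J\cdot\M$ by Theorem
\ref{th:tak}. Thus $J\cdot\M\subset\A(V_-)$. The larger algebra is also dilation invariant and
has $\Omega$ as a separating vector, so Theorem \ref{th:tak} gives $\A(V_-)=J\cdot\M$. The last
algebra in \eqref{eq:hat} is then $\A(V_-+(b,e))$, and (iii) follows.

If $\C$ is a M\"obius covariant extension, it has the same algebras as $\A$ for wedges and for
$V_+$, by Lemma \ref{lm:basic}(c). The same argument gives $\C(V_-)=\A(V_-)$. Hence
$\C(O)\subset\Ah(O)$.

(4) Every double cone $O$ is a union of double cones $O_i$ with $2O_i\subset O$. So (2) and
additivity imply (iii).
\end{proof}

Only the algebras of wedges and lightcones enter the construction. For additive nets, dilation
covariance can therefore be left out of the hypotheses.

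\begin{corollary}\label{cr:nodil}
Let $\A$ be an additive two-dimensional net satisfying (HK1)--(HK6) and (HK8). Suppose that
$\Delta_{V_+}^{it}$ preserves $\A(W_\L)$. Then $\A$ is contained in a M\"obius covariant net with
the same Poincar\'e representation and the same algebras for wedges and for $V_+$.
\end{corollary}
\begin{proof}
The operator $\Delta_{V_+}$ commutes with the boosts, and by Theorem \ref{th:bor} its unitary
group rescales the translations. So the formula in (HK9) defines an extension of $U$ to
$\PP\times\PP$. It acts covariantly on the algebras of the translates of $V_+$ and $W_\L$, and by
wedge duality on those of $W_\R$. Hence the net $\A^\sharp$ of \eqref{eq:sharp} satisfies
(HK1)--(HK9). Theorem \ref{th:main} gives $\A(O)\subset\A^\sharp(O)\subset\Ah(2O)$, and we
conclude as in part (4).
\end{proof}

\section{Conformal covariance in arbitrary dimension}\label{sec:conf}

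\begin{theorem}\label{th:crit}
Let $d\ge2$ and let $\A$ satisfy (HK1)--(HK9). Then $\A$ is conformally covariant if and only if
the following two conditions hold:
\begin{enumerate}[(C1)]
\item $\Omega$ is separating for $\A(V_-)$;
\item $\Delta_{B_\L}^{it}\cdot\A(D_0)\subset\A(D_0)$ for all $t\ge0$.
\end{enumerate}
If $\A$ is additive, (C1) is automatic.
\end{theorem}
\begin{proof}
We again write $\M=\A(V_+)$. Suppose that $\A$ is conformally covariant. Lemma \ref{lm:basic}
gives (C1) and $\A(B_\L)=U(1\times\kappa_1)\cdot\M$. Hence
$\Delta_{B_\L}^{it}=U(\delta_{-2\pi t}\times\Lambda_{(0,1)}(2\pi t))$, which implies (C2). For the
converse, assume (C1) and (C2).

\medskip\noindent{\it Step 1: restriction to a plane.}
Call a double cone {\bf planar} if both its tips lie in the plane $x=0$. The algebras of planar
double cones form a two-dimensional net $\A_2$, covariant under $U(\PP\times\PP)$. Let $X$ be one
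of $V_\pm$, $W_\L$, $W_\R$, $B_\L$. Every compact subset of $X$ lies in a planar double cone
contained in $X$. For $B_\L$, for instance, take the tips $0$ and $(r,1,0)$ with $r$ large. By
inner continuity, $\A_2$ and $\A$ have the same algebras for these regions. So $\A_2$ satisfies
(HK1)--(HK9), (C1) and (C2).

By Theorem \ref{th:main}(3), $\A(V_-)=J\cdot\M$, whose modular group is
$U(\delta_{2\pi t}\times\delta_{2\pi t})$. Proposition \ref{pr:hsm} then shows that $\A_2$ is
M\"obius covariant. For $d=2$ we are done, so let $d\geq3$.

We write $g$ for $1\times g$ and $R(g)$ for the unitary that represents it in $\A_2$. Then
$T(s)=R(\kappa_s)$ is the half-sided translation of $\A(B_\L)\subset\M$, and
\begin{equation}\label{eq:geom}
 T(s)\cdot\A(O)=\A(\kappa_sO)\qquad\text{if $1+sv>0$ on $\overline O$},
\end{equation}
so far only for planar $O$.

\medskip\noindent{\it Step 2: leaving the plane.}
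For $w\in\RR^{d-2}$ consider the null rotation
\[
 \gamma_w(u,v,x)=(u+2w\cdot x+v|w|^2,\ v,\ x+vw).
\]
The elements $\gamma_w$ and $\tau_1\gamma_w\tau_{-1}$ generate a Heisenberg group $Z$, which also
contains the translations in $u$ and $x$ and is normalized by $\PP$. We claim that $\kappa_s$
normalizes $Z$ and that
\begin{equation}\label{eq:heis}
 T(s)U(h)T(s)^*=U(\kappa_sh\kappa_{-s}),\qquad h\in Z.
\end{equation}
It suffices to check this for small $s$ and for generators of $Z$. The map $\gamma_w$ commutes
with $\kappa_s$ and preserves $V_+$ and $B_\L$. Hence $U(\gamma_w)$ commutes with $T(s)$, and
\eqref{eq:heis} holds for $h=\gamma_w$. Now let $h=\tau_1\gamma_w\tau_{-1}$. For small $s$ we can
write $\kappa_s=p\,\tau_1\kappa_{s'}\tau_{-1}$ in $\uMob$, with $p\in\PP$. By the previous case,
$\tau_1\kappa_{s'}\tau_{-1}$ commutes with $h$, and $R(\tau_1\kappa_{s'}\tau_{-1})$ commutes with
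$U(h)$. So both sides of \eqref{eq:heis} equal $U(php^{-1})$.

The group $Z$ fixes $v$ and acts on $x$ by all maps $x\mapsto x+vw+w'$. The tips of a double cone
$O$ have different values of $v$, so $hO$ is planar for some $h\in Z$. If $1+sv>0$ on
$\overline O$, we obtain
\[
 T(s)\cdot\A(O)=U(\kappa_sh^{-1}\kappa_{-s})T(s)\cdot\A(hO)=\A(\kappa_sO).
\]
Thus \eqref{eq:geom} holds for all double cones.

\medskip\noindent{\it Step 3: special conformal transformations.}
A future null vector has the form $k=m(s,0,0)$, with $m$ a Lorentz transformation and $s>0$. Put
$T_k=U(m)T(s)U(m)^*$. By Step 2,
\begin{equation}\label{eq:Tk}
 T_k\cdot\A(O)=\A(\sigma_kO)\qquad\text{for all double cones }O\subset V_+ .
\end{equation}
Moreover, $T_k$ is the value at $1$ of the half-sided translation of $\A(\sigma_kV_+)\subset\M$,
so it depends only on $k$. It follows that $U(m)T_kU(m)^*=T_{k'}$ whenever $m$ is a Lorentz
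transformation or a dilation and $m\sigma_km^{-1}=\sigma_{k'}$. For a dilation, $k'$ is a positive
multiple of $k$, and every multiple occurs.

Suppose that $k_1+\dots+k_n=l_1+\dots+l_r$, with all vectors future null, and put
\[
 c=(T_{l_1}\cdots T_{l_r})^*\,T_{k_1}\cdots T_{k_n}.
\]
Each $\sigma_k$ maps double cones in $V_+$ to double cones in $V_+$. So, by \eqref{eq:Tk}, $c$
preserves $\A(O)$ for all $O\subset V_+$, and hence preserves $\M$. It also fixes $\Omega$. By
(HK9), $c$ commutes with the dilations. Therefore, for every $\lambda>0$,
\[
 c=(T_{\lambda l_1}\cdots T_{\lambda l_r})^*\,T_{\lambda k_1}\cdots T_{\lambda k_n}.
\]
Letting $\lambda\to0$ we get $c=1$.

Consequently $S(k_1+\dots+k_n)=T_{k_1}\cdots T_{k_n}$ is a well defined representation of the
semigroup $\overline{V_+}$. It extends to $\RR^d$ by $S(b-b')=S(b)S(b')^*$. The extension is
continuous, as one sees in a basis of null vectors. It is covariant under Lorentz transformations
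and dilations, and $S((s,0,0))=T(s)$ for all real $s$.

\medskip\noindent{\it Step 4: the representation of $G$.}
We apply Lemma \ref{lm:glue}, with $L=\{\sigma_b\}$ represented by $S$, and with $N$ the
Poincar\'e-dilation subgroup represented by $U$. The group $L$ is generated by rotated copies of
$\kappa$, so it suffices to check that the pairs $(n,\kappa_s)$ near the unit are compatible.
Write $n=m\tau_ah$. Here $m$ is a product of a Lorentz transformation and a dilation, and $h\in Z$
is a translation in $u$ and $x$. In $G$ we have
\[
 h\kappa_s=\kappa_sh',\qquad \tau_a\kappa_s=\kappa_{s'}p,\qquad m\kappa_{s'}=\sigma_bm,
\]
with $h'\in Z$, $p\in\PP$ and $b\in\RR^d$. The same relations hold for the unitaries: the first by
\eqref{eq:heis}, the second because $R$ is a representation, and the third by Step 3. This proves
compatibility, so $U$ extends to $G$.

Every element near the unit is a product of an element of $N$ and $d$ rotated copies of
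$\kappa_s$ with small parameters. By Step 2, it acts covariantly on a given double cone if it is
close enough to the unit. So $\A$ is conformally covariant.

\medskip\noindent{\it Step 5: additive nets.}
Now we assume additivity instead of (C1) and (C2). The net $\A_2$ still satisfies (HK1)--(HK9). By
Theorem \ref{th:main}(2), $\A(O)\subset J\cdot\M$ for every planar $O$ with $2O\subset V_-$. Fix a
planar $O$ with $\overline{2O}\subset V_-$. If the Lorentz transformation $m$ is near the unit,
$m^{-1}O$ lies in a planar $O_1$ with $2O_1\subset V_-$. Then $\A(O)$ is contained in both
$J\cdot\M$ and $U(m)J\cdot\M$. These two algebras have the same modular group, namely the
dilations. By Theorem \ref{th:tak}, both coincide with their intersection. Thus $J\cdot\M$ is
Lorentz invariant.

Every double cone is a Lorentz transform of a planar one, since its tips lie in a timelike plane
through the origin. Hence $\A(O)\subset J\cdot\M$ whenever $2O\subset V_-$. By additivity
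$\A(V_-)\subset J\cdot\M$, which gives (C1).
\end{proof}

\section{Counterexamples}\label{sec:ex}

\subsection{Two generalized free fields}\label{sec:gff}
For a closed real subspace $H$ of a Hilbert space $\H_1$, let $\SQ(H)$ be the von Neumann algebra
generated by the corresponding Weyl operators on the bosonic Fock space. The map $\SQ$ is
injective and respects intersections, closed sums and complements. If $H$ is standard, the
modular objects of $\SQ(H)$ are the second quantizations of those of $H$. Theorem \ref{th:tak}
holds for standard subspaces as well. See \cite{Ara63,Lon08} and \cite[Section 4.2.1]{MT}.

For a real test function $f$ let $\hat f(p)=\int f(y)e^{ip\cdot y}dy$. We consider two models.
\begin{itemize}
\item The {\bf scalar model}: $d=2$, $p\cdot y=p_1u+p_2v$, $\H_1=L^2(\RR_+^2)$ and
$Ef=(p_1p_2)^{1/2}\hat f$.
\item The {\bf current model}: $d=4$, and $\H_1$ consists of the functions $\xi:V_+\to\CC^4$ with
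$p\cdot\xi(p)=0$ and $\|\xi\|^2=-\int\bar\xi\cdot\xi\,dp<\infty$. We fix an irrational $\alpha>0$
and put, for vector valued $f$,
\[
 Ef=(p^2)^\alpha\big(p^2\hat f-(p\cdot\hat f)\,p\big).
\]
\end{itemize}
The Poincar\'e group acts in the usual way, and the dilation by $\lambda$ acts by
$(D_\lambda\xi)(p)=\lambda^{d/2}\xi(\lambda p)$. Let $H(X)$ be the closure of the set of vectors
$Ef$ with $f$ compactly supported in $X$, and let $\A(O)=\SQ(H(O))$. This is the net of a
generalized free field. It is additive and satisfies (HK1)--(HK5) and (HK7). Locality holds
because the commutator function is a superposition of free commutator functions or their
derivatives.

Let $f$ have compact support in $V_+$. Then $\lambda\mapsto D_\lambda Ef$ continues analytically
to $0\le\arg\lambda\le\pi$. Its value at $\lambda=e^{i\pi}$ is $\zeta\,\overline{Ef}$, where
$\zeta=1$ in the scalar model and $\zeta=e^{2\pi i\alpha}$ in the current model. So $H(V_+)$ lies
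in the standard subspace with modular objects
\begin{equation}\label{eq:Jcone}
 \Delta^{it}=D_{e^{-2\pi t}},\qquad J_{V_+}\xi=\zeta\,\bar\xi .
\end{equation}
It is cyclic and dilation invariant, so it equals that subspace. The same argument applies to
$V_-$, and, with boosts in place of dilations, to $W_\L$. In the current model it gives
\begin{equation}\label{eq:Jwedge}
 (J\xi)(p)=j\,\overline{\xi(-jp)},\qquad j(u,v,x)=(-u,-v,x).
\end{equation}
Thus both nets satisfy (HK1)--(HK9) and (C1).

In the scalar model, $E$ is the tensor square of the one-particle map of the
$\mathrm U(1)$-current. Hence this net is M\"obius covariant, the group acting on test functions
by $f\mapsto f\circ g^{-1}$ (compare \cite[Section 4.2.2]{MT}).

\subsection{An additive net which is not M\"obius covariant}\label{sec:grad}
In the scalar model, let $\A_0\subset\A$ be the net generated by the gradient of the field. Thus
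$\A_0(O)=\SQ(H_0(O))$, where $H_0(O)$ is defined using only test functions with $\int f=0$.

\begin{proposition}
The net $\A_0$ is additive and satisfies (HK1)--(HK9), but it is not M\"obius covariant.
\end{proposition}
\begin{proof}
A test function on a rectangle has zero integral exactly when it is a divergence. This gives
additivity, and (HK1)--(HK5) and (HK7) hold as for $\A$. Put
$f_\lambda(u,v)=\lambda^{-1}f(u/\lambda,v)$. Then $\int(f-f_\lambda)=0$, and
$\|Ef_\lambda\|=\lambda^{-1}\|Ef\|\to0$ as $\lambda\to\infty$. Hence $\A_0$ and $\A$ have the same
algebras for $V_+$, $W_\L$ and $B_\L$, and by symmetry for $B_\R$. In particular, $\A_0$ satisfies
(HK1)--(HK9).

If $\A_0$ were M\"obius covariant, $\kappa_s\times1$ and $1\times\kappa_s$ would be represented by
the half-sided translations of the two half-bands in $V_+$. These are the same as for $\A$, so
Lemma \ref{lm:basic}(a) would give $\A_0(D_0)=\A(D_0)$. To exclude this, it suffices to show that
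$|\int f|\le C\|Ef\|$ for $f$ supported in $D_0$.

For $|\theta|\le1$, the function $F_\theta(r)=\hat f(re^\theta,re^{-\theta})$ is the Fourier
transform of a function supported in $[0,4]$ whose integral is $\int f$. Choose
$\psi\in C_c^\infty(\RR)$ with $\psi=1$ on $[0,4]$ and $\int\psi=\int t\psi(t)\,dt=0$. Then
$\hat\psi(r)=O(r^2)$ at the origin. The Parseval and Cauchy-Schwarz formulas give
\[
 \Big|\int f\,\Big|^2=\Big|\frac1{2\pi}\int\overline{\hat\psi}\,F_\theta\,dr\Big|^2
 \le C\int_\RR|r|^3|F_\theta(r)|^2dr .
\]
Now integrate over $|\theta|\le1$ and use
$\|Ef\|^2=\int_\RR d\theta\int_\RR|r|^3|F_\theta(r)|^2dr$.
\end{proof}

So the conclusion of \cite[Theorem 3.3]{MT} does not follow from (HK1)--(HK9), and passing to an
extension in Theorem \ref{th:main} is necessary.

\subsection{Optimality of the factor two}\label{sec:two}
\begin{proposition}
In the scalar model, the net $\A^\sharp$ satisfies (HK1)--(HK9) and (C2), and
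$\A^\sharp(D_0)\subset\Ah(\lambda D_0)$ holds only if $\lambda\ge2$. In particular, $\A^\sharp$
has no M\"obius covariant extension.
\end{proposition}
\begin{proof}
The nets $\A$ and $\A^\sharp$ have the same algebras for wedges and for $V_+$, so they define the
same $\Ah$. The algebras $\M$, $\B_\L$ and $\B_\R$ are second quantizations. By \eqref{eq:T}, so
are the groups $T_1,T_2$ in \eqref{eq:two}, and hence so is $\Uh$. Write $T_i(s)=e^{-isK_i}$ on
$\H_1$. Then $\Uh(\rho\times\rho)$ intertwines $(p_1,p_2)$ with $(K_1,K_2)$, so the joint spectrum
of the latter is the whole quadrant. With $H=H(V_+)$, Lemma \ref{lm:std}(b) gives
\[
 \A^\sharp(D_0)=\SQ\big(e^{-i\max(K_1,K_2)}H\big),\qquad
 \Ah(\lambda D_0)=\SQ\big(e^{-i(K_1+K_2)/\lambda}H\big).
\]
By Lemma \ref{lm:std}(a), the first algebra lies in the second exactly when
$\max(K_1,K_2)\ge(K_1+K_2)/\lambda$, that is, when $\lambda\ge2$. By Theorem \ref{th:main}(3),
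there is then no M\"obius covariant extension.

Finally, $\A^\sharp(B_\L)=\B_\L$, because $\Ah\subset\A^\sharp$. The unitary $T_2(-1)$ takes the
inclusion $\A^\sharp(D_0)\subset\B_\L$ to $\SQ(e^{-iQ}H)\subset\SQ(H)$, where $Q=(K_1-K_2)_+$. For
$t\geq0$ we have $\Delta^{it}e^{-iQ}H=e^{-ie^{2\pi t}Q}H\subset e^{-iQ}H$, by Lemma
\ref{lm:std}(a). This is (C2).
\end{proof}

This example also shows that additivity is needed in Theorem \ref{th:main}(4), and that (C1) cannot
be omitted from Theorem \ref{th:crit}.

\subsection{A net without conformal extension in four dimensions}\label{sec:four}
We use Mack's classification \cite{Mac77} for $d=4$. A nontrivial irreducible positive energy
representation of $G$ is labelled by the lowest eigenvalue $\ell$ of the conformal Hamiltonian and
by the representation $(j_1,j_2)$ of $\mathrm{SU}(2)\times\mathrm{SU}(2)$ on the corresponding
eigenspace. Its Poincar\'e content is as follows.
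\begin{itemize}
\item If $j_1j_2\ne0$, then $\ell\ge j_1+j_2+2$ and the masses are positive. The spins are
$|j_1-j_2|,\dots,j_1+j_2$ if the inequality is strict, and only $j_1+j_2$ otherwise.
\item If $j_1j_2=0$, then $\ell\geq j_1+j_2+1$. The representation is massive of spin $j_1+j_2$ if
the inequality is strict, and massless otherwise.
\end{itemize}

\begin{proposition}
The net of the current model has no conformally covariant extension, although it is additive and
satisfies (HK1)--(HK9).
\end{proposition}
\begin{proof}
Let $\C$ be such an extension, with representation $U$ of $G$, and put $R(g)=U(1\times g)$. By
Lemma \ref{lm:basic}, $\C(V_+)=\A(V_+)$ and $\A(W_\L)=\C(W_\L)=R(\rho)\cdot\A(V_+)$. Theorem
\ref{th:bor}, applied to $\tau$ and $\kappa$, gives $J_{V_+}R(g)J_{V_+}=R(g^j)$. Therefore
\[
 J=R(\rho)J_{V_+}R(\rho)^*=R(\rho^2)J_{V_+}.
\]
By \eqref{eq:Jcone} and \eqref{eq:Jwedge}, $R(\rho^4)=(JJ_{V_+})^2$ acts on the $n$-particle space
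as the scalar $e^{-4\pi i\alpha n}$.

The element $\rho^4$ is trivial in $\mathrm{SL}(2,\RR)$, hence in every finite-dimensional
representation of $\uMob$. In particular, $1\times\rho^4$ acts trivially in the adjoint
representation of $G$, so it is central. As $\alpha$ is irrational, $\H_1$ is an eigenspace of
$R(\rho^4)$, and thus it is invariant under $G$. The Poincar\'e-dilation group already acts
irreducibly on $\H_1$, with positive masses and spin $1$. So $\H_1$ carries one of Mack's
representations.

Next, $JU(g)J=U(jgj)$ for all $g\in G$. For Poincar\'e transformations and dilations this follows
from \eqref{eq:Jwedge}. For $1\times\kappa_s$ it follows from Theorem \ref{th:bor}, applied to
$\A(W_\L)$. These elements generate $G$. The reflection $j$ reverses the time axis and one space
axis. It therefore acts on the maximal compact subalgebra
$\mathfrak{so}(2)\oplus\mathfrak{so}(4)$ by reversing $\mathfrak{so}(2)$ and exchanging the two
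ideals of $\mathfrak{so}(4)$. Being antiunitary, $J$ commutes with the conformal Hamiltonian, and
so preserves its lowest eigenspace in $\H_1$. It follows that $j_1=j_2$.

The only representation in the list with $j_1=j_2$ and only spin $1$ has $j_1=j_2=\frac12$ and
$\ell=3$. Its lowest eigenspace carries a representation of
$\mathrm S(\mathrm U(2)\times\mathrm U(2))$, since $\ell+j_1+j_2$ is an integer. So it factors
through the matrix group $\mathrm{SU}(2,2)$, in which $1\times\rho^4$ is trivial. This
contradicts $e^{-4\pi i\alpha}\ne1$.
\end{proof}

\section{Comments on assumptions and examples}\label{sec:com}

\subsection{Operator-algebraic assumptions}
The Bisognano-Wichmann properties (HK6), (HK8) and (HK9) are consequences of conformal covariance,
see \cite[Theorem 2.3]{BGL93} and \cite[Section 5.1]{MT}. The additional hypothesis of
\cite[Theorem 3.3]{MT} is the equality
\[
 \Delta_{B_\L}^{it}\cdot\A(D_0)=U(\delta_{-2\pi t}\times1)\cdot\A(D_0).
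\]
For additive nets, Theorem \ref{th:crit} replaces it with the inclusion (C2), which does not
specify the image, and does so in every dimension. The proof also shows that $\A$ is conformally
covariant exactly when its restriction $\A_2$ to one timelike plane is M\"obius covariant.

For $d\ge3$, Theorem \ref{th:main} still applies to $\A_2$ and produces a M\"obius covariant net
for each timelike plane. Section \ref{sec:four} shows that these nets need not come from one
conformal net in $d$ dimensions.

\subsection{Physics literature}
The region $B_\L$ is bounded by a parabolic cut of a null plane. Half-sided modular inclusions for
such cuts were studied by Casini, Teste and Torroba \cite{CTT17}. The generator of $T(s)$ in
Section \ref{sec:conf} plays the role of the second transverse moment of the energy flux through a
null plane, which is central in \cite{OAI26,Nak26}. Here it is defined without a stress-energy
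tensor.

The Maxwell field in $d\ne4$ is the standard example of scale without conformal invariance
\cite{ENR11}, and its double cone modular flow is computed in \cite{CS26}. For $d=3$ it is the
gradient of a scalar field, and it becomes conformal when that field is added. Section
\ref{sec:grad} is a two-dimensional version of this mechanism. Theorem \ref{th:main} shows that,
for additive two-dimensional nets satisfying (HK1)--(HK9), every failure of M\"obius covariance
can be repaired by adding observables on the same Hilbert space.

\subsection{Open problems}
We have kept the Bisognano-Wichmann property for $V_+$. We do not know whether every
two-dimensional net satisfying only (HK1)--(HK7) has the same wedge algebras as some M\"obius
covariant net, if the implementation of the dilations may be changed.

The example of Section \ref{sec:four} excludes extensions on the same Hilbert space, but not
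embeddings into a conformal net on a larger one. It also remains open whether (C2) follows in
$3+1$ dimensions from assumptions such as Haag duality and the split property.

\appendix
\section{Gluing representations}
Let $G$ be any simply connected Lie group. Let $L$ and $N$ be connected Lie subgroups whose Lie
algebras are complementary subspaces, and let $\pi_L$, $\pi_N$ be representations of them on one
Hilbert space. Each element of $G$ near the unit is uniquely a product $ln$, with $l\in L$ and
$n\in N$ near the unit. We call a pair $(n,l)$ near the unit {\bf compatible} if the decomposition
$nl=l'n'$ satisfies
\[
 \pi_N(n)\pi_L(l)=\pi_L(l')\pi_N(n').
\]
The following lemma is in the spirit of \cite[Lemma 1.1]{GLW98}.

\begin{lemma}\label{lm:glue}
Let $l_1,\dots,l_m$ be one-parameter subgroups of $L$ whose generators generate its Lie algebra.
Suppose that $(n,l_i(t))$ is compatible for all $i$, all $n$ near the unit and all small $t$. Then
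$\pi_L$ and $\pi_N$ extend to a representation of $G$.
\end{lemma}
In Section \ref{sec:mob}, $N$ is a one-parameter group, and together with each $l_i$ it generates
a two-dimensional group. The hypothesis then holds as soon as $\pi_N$ and $\pi_L\circ l_i$ extend
to a representation of that group.
\begin{proof}
Let $Y_i$ be the generator of $l_i$ and fix $\varepsilon>0$. Call the elements $l_i(t)$ with
$|t|<\varepsilon$ letters. Let $\mathfrak l_k$ be the span of the vectors $\mathrm{Ad}(w)Y_i$,
where $w$ is a product of at most $k$ letters. Then $\mathfrak l_{k+1}$ contains $\mathfrak l_k$
and all $[Y_i,\mathfrak l_k]$. So $\mathfrak l_k$ is the whole Lie algebra of $L$ for $k=\dim L$.
Choose a basis of vectors $\mathrm{Ad}(w_r)Y_{i_r}$. The products
$\prod_rw_rl_{i_r}(t_r)w_r^{-1}$ with $|t_r|<\varepsilon$ cover a neighbourhood of the unit in $L$.
Hence every element of this neighbourhood is a product of at most $q$ letters, where $q$ does not
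depend on $\varepsilon$.

Take $\varepsilon$ small and $n$ close to the unit, and move $n$ through such a product one letter
at a time. Since $q$ is fixed, all the elements that occur stay in the neighbourhood where the
hypothesis applies. Thus all pairs $(n,l)$ near the unit are compatible. It follows that
$ln\mapsto\pi_L(l)\pi_N(n)$ is a continuous local homomorphism. It extends to $G$, because $G$ is
simply connected.
\end{proof}

\section{Intersections of translated algebras}
The ``if'' part of (a) below is the well-known converse of Borchers' theorem, see \cite{Lon08}.

\begin{lemma}\label{lm:std}
Let $H$ be a standard subspace with modular objects $J_H$ and $\Delta$. Let $K_1,K_2$ be commuting
positive self-adjoint operators with $\Delta^{it}K_i\Delta^{-it}=e^{2\pi t}K_i$ and
$J_HK_iJ_H=K_i$.
\begin{enumerate}[(a)]
\item Let $Q=q(K_1,K_2)$, where $q$ is real, continuous and positively homogeneous of degree one.
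Then $e^{-iQ}H\subset H$ if and only if $Q\ge0$.
\item $e^{-iK_1}H\cap e^{-iK_2}H=e^{-i\max(K_1,K_2)}H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $Q\ge0$ and $\xi\in H$. The function
$\Delta^{it}e^{-iQ}\xi=\exp(-ie^{2\pi t}Q)\Delta^{it}\xi$ has a bounded continuous extension to
the strip $-\frac12\le\mathrm{Im}\,t\le0$, analytic in the interior. So $e^{-iQ}\xi$ is in the
domain of $\Delta^{1/2}$, and
\[
 \Delta^{1/2}e^{-iQ}\xi=e^{iQ}\Delta^{1/2}\xi=e^{iQ}J_H\xi=J_He^{-iQ}\xi .
\]
This means that $e^{-iQ}\xi\in H$.

Conversely, suppose that $e^{-iQ}H\subset H$, and let $\Pi$ be the spectral projection of $Q$ for
$(-\infty,0)$. It commutes with $J_H$ and $\Delta$, so $\Pi H\subset H$ is a standard subspace of
the range of $\Pi$. The unitary $e^{-iQ}$ maps $\Pi H$ into itself. So does $e^{iQ}$, by the first
part applied to $-Q\Pi$. Hence $e^{-iQ}\Pi$ commutes with $\Delta^{it}$, that is,
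$e^{-isQ}\Pi$ is independent of $s>0$. Thus $Q\Pi=0$, and so $\Pi=0$.

(b) Put $Q=\max(K_1,K_2)$. The inclusion $\supset$ follows from (a). For the other one, let $\Pi$
be the spectral projection for $K_1\ge K_2$. It commutes with $J_H$ and $\Delta$, so
$H=\Pi H\oplus(1-\Pi)H$. If $\xi$ is in the intersection, then
$\Pi\xi\in e^{-iK_1}\Pi H=e^{-iQ}\Pi H$, and likewise $(1-\Pi)\xi\in e^{-iQ}(1-\Pi)H$.
\end{proof}

\begin{lemma}\label{lm:half}
Let $\Omega$ be cyclic and separating for $\M$. Let $T_i(s)=e^{-isK_i}$, $i=1,2$, be commuting
groups which fix $\Omega$, with $K_i\ge0$ and $T_i(s)\cdot\M\subset\M$ for $s\geq0$. Then
\[
 (T_1(1)\cdot\M)\cap(T_2(1)\cdot\M)\subset T_1(\tfrac12)T_2(\tfrac12)\cdot\M .
\]
\end{lemma}
\begin{proof}
Let $\N\subset\M$ be the right-hand side, and let $A$ be a self-adjoint element of the left-hand
side. By Theorem \ref{th:bor}, Lemma \ref{lm:std} applies to
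$H=\overline{\M_{\mathrm{sa}}\Omega}$. It gives
\[
 A\Omega\in e^{-i\max(K_1,K_2)}H\subset e^{-i(K_1+K_2)/2}H=\overline{\N_{\mathrm{sa}}\Omega}.
\]
Hence $\langle\Omega,[A,B]\Omega\rangle=0$ for all $B\in\N'$. Let $C_1,C_2\in\M'\subset\N'$. They
commute with $A$, so
\[
 \langle C_1\Omega,[A,B]C_2\Omega\rangle=\langle\Omega,[A,C_1^*BC_2]\Omega\rangle=0 .
\]
Since $\M'\Omega$ is dense, $A$ commutes with $\N'$, and so $A\in\N$.
\end{proof}

\end{document}
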